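\documentclass{amsart}

\usepackage[colorlinks=true]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cals}{\mathcal{S}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\za}{\alpha}
\newcommand{\zb}{\beta}
\newcommand{\zd}{\delta}
\newcommand{\ze}{\varepsilon}
\newcommand{\zl}{\lambda}

\title{On the ordering of the Markov numbers along lines of critical slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Markov numbers are indexed by lattice points $(q,p)$ with coprime coordinates. By a theorem of Lee, Li, Rabideau and Schiffler, sharpened by Gaster and by Huang, the slope of the segment between two such points tells which Markov number is larger, unless it lies in the critical interval $(-1.2416\ldots,-1.1432\ldots)$. On a line of critical slope the Markov numbers form a decreasing branch and an increasing branch, and these results do not compare the two.

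In this paper, we compare the two branches for every critical slope. We give explicit rules that order two points with $|q-q'|\le \eta q/(\log q)^6$, where $\eta$ is an absolute constant. The rules leave only finitely many pairs undecided for each slope, and none at all for all but $O((\log S)^2)$ of the slopes of denominator at most $S$. In the range $|q-q'|\le\eta' q/(\log q)^{13}$, we show that every slope admits at most one pair of equal Markov numbers.

As a consequence, the uniqueness conjecture has only finitely many counterexamples whose labels differ by a given vector. We also obtain the anti-unimodality conjecture of Lee, Li, Rabideau and Schiffler in its strict form.
\end{abstract}

\maketitle

\section{Introduction}
The Diophantine equation
\begin{equation}\label{eq M}
x^2+y^2+z^2=3xyz
\end{equation}
goes back to Markov's work on the minima of indefinite binary quadratic forms \cite{M}. Its solutions in positive integers are the \emph{Markov triples}, and their entries $1,2,5,13,29,34,\ldots$ are the \emph{Markov numbers}. These numbers describe the irrationals that are hardest to approximate by fractions, as well as the lengths of the simple closed geodesics on the modular torus.

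Frobenius asked in 1913 whether a Markov triple is determined by its largest entry \cite{F}. The affirmative answer, known as the uniqueness conjecture, has not been proved. We refer to \cite{A} for its history and for the classical facts used below.

\subsection{The critical slopes}
The Farey tree attaches a Markov number $m_{\frac pq}$ to each reduced fraction $\frac pq\in[0,1]$, and the uniqueness conjecture says that different fractions receive different numbers. In \cite{LLRS,LPTV} this labeling is extended to a function $A\mapsto m_A=m_{q,p}$ on
\[\cals=\{(q,p)\in\mathbb Z^2\mid 0\le p\le q,\ q\ge 1\},\]
with $m_{q,p}=m_{\frac pq}$ when $\gcd(p,q)=1$; see \eqref{eq multiples} below. A point $(q,p)$ is \emph{interior} if $0<p<q$, and \emph{primitive} if $\gcd(p,q)=1$.

Aigner conjectured that the Markov numbers are monotonic along horizontal lines, vertical lines and lines of slope $-1$. This was proved in \cite{RS,LLRS,LPTV,McShane}. Lee, Li, Rabideau and Schiffler went further and showed that the $m_A$ increase with $x$ on lines of slope at least $-\frac87$ and decrease on lines of slope at most $-\frac54$ \cite[Theorem 1.2]{LLRS}. The optimal constants are
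\[\sigma_-=-\frac{\log\frac{3+\sqrt5}{2}}{\log\frac{3(1+\sqrt5)}{2\sqrt5}}=-1.2416\ldots,\qquad
\sigma_+=-\frac{\log\frac{3(2+\sqrt2)}{4}}{\log\frac{2(2+\sqrt2)}{3}}=-1.1432\ldots.\]

\begin{thm}[\cite{Gaster,Huang}, see also \cite{BH}]\label{thm known}
On the interior points of a line of rational slope $a$, the numbers $m_A$ increase strictly with $x$ if $a\ge\sigma_+$, and decrease strictly with $x$ if $a\le\sigma_-$. If $\sigma_-<a<\sigma_+$, there are lines of slope $a$ on which they are not monotonic.
\end{thm}

We call a rational number $a$ with $\sigma_-<a<\sigma_+$ a \emph{critical slope}. The following behavior was predicted for such slopes.

\begin{conjecture}[{\cite[Conjecture 6.12]{LLRS}}]\label{conj anti}
Let $a$ be a critical slope, and let $y=ax+b$ be a line through a lattice point with $b$ sufficiently large. List its lattice points with $1\le p\le q$ as $A_1,\ldots,A_n$, by increasing $q$. Then
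\[m_{A_1}>\cdots>m_{A_j}<\cdots<m_{A_n}\qquad\text{for some }j\text{ with }2\le j\le n-1.\]
\end{conjecture}

Gaster and Huang showed that the numbers first decrease and then increase. The problem that remains is to compare a term of the decreasing branch with a term of the increasing branch.

\subsection{Main results}
The two branches are separated by a ray that depends only on the slope. For primitive points, the following statement is contained in the convexity argument of \cite{Gaster}.

\begin{prop}\label{prop ray}
For every critical slope $a$ there is a real number $\tau=\tau(a)\in(0,1)$ with the following property. On each line of slope $a$, the numbers $m_A$ decrease strictly with $x$ among the points of $\cals$ above the ray $y=\tau x$, and increase strictly with $x$ among those below it.
\end{prop}

The number $\tau$ is constructed in Section \ref{sect ray}, and we call $y=\tau x$ the \emph{turning ray}. A \emph{crossing pair} consists of interior points $A=(q,p)$ and $B=(q',p')$ on a line of critical slope such that
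\[q<q'\qquad\text{and}\qquad \frac{p'}{q'}\le\tau\le\frac pq,\]
see Figure \ref{fig ray}. Every other pair of interior points is ordered by the results above. The \emph{width} of the pair is $D=q'-q$. Its \emph{ancestor} is the fraction of least denominator in the interval $J=[\frac{p'}{q'},\frac pq]$. This is the last common ancestor of $\frac pq$ and $\frac{p'}{q'}$ in the Farey tree.

\begin{figure}
\begin{tikzpicture}[scale=.55]
\fill[black!15] (0,0)--(6.6,3.98)--(7.5,2.9)--cycle;
\draw[->] (0,0)--(12,0) node[right] {$x$};
\draw (0,0)--(6.2,6.2) node[above] {$y=x$};
\draw[dashed] (0,0)--(11,5.5) node[right] {$y=\tau x$};
\draw[thick] (5.409,5.409)--(9.917,0);
\fill (6.6,3.98) circle[radius=3.5pt] node[above right] {$A$};
\fill (7.5,2.9) circle[radius=3.5pt] node[right] {$\,B$};
\node[right] at (5.9,5.2) {\small decreasing};
\node[right] at (8.9,1.4) {\small increasing};
\end{tikzpicture}
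\caption{A crossing pair. The rays through the shaded triangle have their slopes in $J$.}\label{fig ray}
\end{figure}

If $\tau=\frac kh$ is a reduced fraction, then formula \eqref{eq kappa} attaches to $a$ a transcendental number $\kappa\in(0,1)$. In this case we define the \emph{weight} of a point by
\[\zd(x,y)=\begin{cases}
\kappa\,(hy-kx)&\text{if }y>\tau x,\\
\frac12&\text{if }y=\tau x,\\
(1-\kappa)(kx-hy)&\text{if }y<\tau x.
\end{cases}\]
Our main result reads as follows.

\begin{thm}\label{main thm}
There is an effectively computable absolute constant $\eta>0$ such that the following statements hold for every critical slope $a$.
\begin{itemize}
\item[(a)] Let $(A,B)$ be a crossing pair with $D\le \eta q/(\log q)^6$. If its ancestor is greater than $\tau$, then $m_A>m_B$. If its ancestor is less than $\tau$, then $m_A<m_B$.
\item[(b)] Suppose that $\tau=\frac kh$ is rational, and let $(A,B)$ be a crossing pair with $D\le\eta q/(h^4\log q)$. Then $\zd(A)\ne\zd(B)$, and $m_A-m_B$ has the same sign as $\zd(A)-\zd(B)$.
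\item[(c)] The order of magnitude $q/\log q$ in \textup{(b)} is best possible. If $\tau$ is rational, there are a constant $C(a)$ and infinitely many crossing pairs of primitive points with $D\le C(a)\,q/\log q$ for which $m_A-m_B$ and $\zd(A)-\zd(B)$ have opposite signs.
\end{itemize}
\end{thm}

We do not know whether $\tau$ is always rational, but the theorem covers both possibilities. If $\tau$ is irrational, part (a) orders every crossing pair with $D\le\eta q/(\log q)^6$. If $\tau$ is rational, part (b) orders all but finitely many of them.

For instance, take the slopes $-\frac65$ and $-\frac76$, for which \cite{LLRS} exhibits non-monotonic lines. We shall see in Example \ref{ex half} that, when $q$ is large and the points are interior,
\begin{equation}\label{eq example}
m_{q,p}<m_{q+5,p-6}\iff 2p-q\le4,\qquad m_{q,p}<m_{q+6,p-7}\iff 2p-q\le14,
\end{equation}
and that equality does not occur.

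By a \emph{tie} we mean a pair of distinct interior points $A,B$ with $m_A=m_B$. Every tie is a crossing pair. The uniqueness conjecture says that no tie consists of two primitive points.

\begin{thm}\label{thm ties}
There are effectively computable absolute constants $\eta,\eta'>0$ such that the following statements hold.
\begin{itemize}
\item[(a)] Every slope has only finitely many ties with $D\le\eta q/(\log q)^6$.
\item[(b)] For $S\ge2$, all but $O((\log S)^2)$ of the slopes of denominator at most $S$ have no such tie.
\item[(c)] Every slope has at most one tie of primitive points with $D\le\eta' q/(\log q)^{13}$.
\end{itemize}
\end{thm}

For comparison, the number of critical slopes of denominator at most $S$ has order $S^2$.

\begin{corollary}\label{cor vector}
For every nonzero vector $(i,j)\in\mathbb Z^2$, the equation $m_{q,p}=m_{q+i,p+j}$ has only finitely many solutions in interior points.
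\end{corollary}
\begin{proof}
The solutions are ties of one slope and of width $|i|$. All but finitely many of them satisfy $|i|\le\eta q/(\log q)^6$, so Theorem \ref{thm ties}(a) applies.
\end{proof}

\begin{corollary}\label{cor anti}
Conjecture \ref{conj anti} holds. It also holds if only the primitive points of the line are listed.
\end{corollary}

These results do not prove the uniqueness conjecture. In particular, they give no information on crossing pairs whose width is comparable to $q$.

\subsection{Ingredients for the proof}
The logarithm of a Markov number is essentially the value of the stable norm of McShane and Rivin \cite{MR}. This norm is a convergent sum of piecewise linear functions, one for each fraction, and the coefficient of a fraction $v$ is of the size $m_v^{-2}$. For a crossing pair, this writes $\log(m_A/m_B)$ as a difference of two sums of positive terms, indexed by the fractions in $J$ on either side of $\tau$.

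We show that the term of the ancestor outweighs all the others. The only obstacle would be an extremely good rational approximation to $\tau$, and we rule this out with a lower bound for linear forms in two logarithms. When $\tau$ is rational, its own term appears on both sides. The difference is then a linear form in three logarithms, and an odd prime factor of $m_\tau$ shows that this form does not vanish.

Section \ref{sect norm} recalls the expansion of the stable norm, and Section \ref{sect ray} constructs the turning ray. Theorem \ref{main thm} is proved in Section \ref{sect main} and Theorem \ref{thm ties} in Section \ref{sect ties}. We deduce Corollary \ref{cor anti} in Section \ref{sect anti} and close with a comment on the turning ray in Section \ref{sect comment}.

Several of our tools come from earlier work. The stable norm was applied to the ordering problem by McShane \cite{McShane} and Gaster \cite{Gaster}. Its one-sided derivatives were computed by Hines \cite{Hines} and Gaster, and the expansion in Proposition \ref{prop series} is a form of Hines's summation of the jumps of the derivative. Doan, Li and Nguyen \cite{DLN} used the exponential decay of these jumps to bound the multiplicity of a Markov number $m$ by $O((\log\log m)^2)$, and the count in Lemma \ref{lem count} follows their idea. Linear forms in logarithms were used for the uniqueness conjecture by Bugeaud, Reutenauer and Siksek \cite{BRS}, who compared the Fibonacci and Pell branches of the Markov tree. Finally, Conjecture \ref{conj anti} is treated in \cite{Gaster} and \cite{Huang} by convexity. Convexity allows the two smallest terms on a line to be equal, and we have not found this case excluded there. Its exclusion is the new part of Corollary \ref{cor anti}.

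\section{Relation to the stable norm}\label{sect norm}
Unless stated otherwise, the constants implied by $\ll$ and $O(\cdot)$ are absolute and effectively computable.

\subsection{Farey neighbors}
For $X=(x,y)\in\cals$ we write $|X|=x$ and $\bar X=y/x$. For any two vectors we put $[X,X']=xy'-yx'$. Thus $[X,X']=|X|\,|X'|\,(\bar X'-\bar X)$ on $\cals$.

Let $\calp$ be the set of primitive points of $\cals$. We identify $w\in\calp$ with the fraction $\bar w$ when we write inequalities such as $u<w$. Two fractions $u,w$ are \emph{Farey neighbors} if $[u,w]=\pm1$. The fractions strictly between them are then the $iu+jw$ with $i,j\ge1$ coprime.

Each $w$ with $0<w<1$ is the sum of its two \emph{parents} $w^-<w<w^+$, which are Farey neighbors and have smaller denominators than $w$. For $e_0=(1,0)$ and $e_1=(1,1)$ we set $e_0^+=e_1$ and $e_1^-=e_0$. In all cases, the Farey neighbors of $w$ are the $w^\pm+nw$ with $n\ge0$.

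Put $z_w=3m_w$. Then $z_{e_0}=3$ and $z_{e_1}=6$, and for Farey neighbors $u,w$ the number $z_{u+w}$ is the larger root of $Z^2-z_uz_wZ+z_u^2+z_w^2$. In particular,
\begin{equation}\label{eq growth}
\tfrac12 z_uz_w\le z_{u+w}\le z_uz_w.
\end{equation}
We define
\[\zl_w=\frac{z_w+\sqrt{z_w^2-4}}2,\qquad c_w=\log\frac{\zl_w+\zl_w^{-1}}{\zl_w-\zl_w^{-1}}=\frac12\log\frac{z_w^2}{z_w^2-4}.\]
Since $z_w\ge3$, we have $2z_w^{-2}\le c_w\le4z_w^{-2}$.

\begin{lemma}\label{lem sums}\
\begin{itemize}
\item[(a)] For $w\in\calp$ we have $(\frac32)^{|w|}\le\frac12z_w<\zl_w<z_w\le6^{|w|}$.
\item[(b)] For $R\ge0$ we have $\sum_{|v|\ge R}|v|\,c_v\ll(\frac23)^R$.
\item[(c)] Let $0<w<1$ and $M=\min(|w^-|,|w^+|)$. Then
\[\sum_{w^-<v<w^+,\ v\ne w}|v|\,c_v\ll|w|\,(\tfrac23)^{2M}c_w.\]
\end{itemize}
\end{lemma}
\begin{proof}
Induction on the Farey tree, using \eqref{eq growth}, gives
\[(z_u/2)^i(z_w/2)^j\le z_{iu+jw}/2\qquad\text{and}\qquad z_{iu+jw}\le z_u^iz_w^j\]
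for Farey neighbors $u,w$ and coprime $i,j\ge0$. The case of $e_0,e_1$ gives (a). Hence $c_v\le(\frac23)^{2|v|}$, and (b) follows.

In (c), each $v$ equals $iu+jw$ with $u=w^\pm$ and $i,j\ge1$. Thus $|v|\le(i+j)|w|$ and $c_v\le(z_u/2)^{-2i}(z_w/2)^{-2j}$. Summing over $i$ and $j$ gives $O(|w|z_u^{-2}z_w^{-2})$, and we conclude with (a).
\end{proof}

For $X=nw$ with $w\in\calp$ and $n\ge1$, the number $m_X$ is given by
\begin{equation}\label{eq multiples}
m_{nw}=m_w\,\frac{\zl_w^n-\zl_w^{-n}}{\zl_w-\zl_w^{-1}},
\end{equation}
see \cite[Lemma 6.2]{LLRS}. The reader may take this as the definition. Let $\ell(X)=n\log\zl_w$, which is one half of the stable norm of $X$. Then
\begin{equation}\label{eq eps}
\log(3m_X)=\ell(X)+\ze(X),\qquad\text{where}\quad\ze(X)=c_w+\log(1-\zl_w^{-2n}).
\end{equation}
We have $\ze(X)\ge\log(1+\zl_w^{-2})$. Since $(1-\xi)(1+\xi)^2\ge1$ for $\xi=\zl_w^{-2}<\frac12$, it follows that
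\begin{equation}\label{eq eps bound}
\tfrac13c_w\le\ze(X)\le c_w.
\end{equation}

\subsection{The corners}
Let $u,w$ be Farey neighbors. Exchanging the two roots of the quadratic equation above shows that $x_n=z_{u+nw}$ satisfies $x_{n+1}=z_wx_n-x_{n-1}$. Therefore
\begin{equation}\label{eq binet}
z_{u+nw}=\za\zl_w^n+\za'\zl_w^{-n}\qquad(n\ge0),
\end{equation}
where $\za=\za(w,u)$ and $\za'$ are conjugate elements of the real quadratic field $\mathbb Q(\zl_w)$. The identity $x_0^2+x_1^2-z_wx_0x_1=-z_w^2$ gives
\begin{equation}\label{eq alpha}
\za+\za'=z_u,\qquad\za\za'=\frac{z_w^2}{z_w^2-4}=e^{2c_w}.
\end{equation}
Moreover $\za\ge\za'$, because $x_1\ge\frac12z_wx_0$. Thus $\frac12z_u\le\za<z_u$.

\begin{definition}
Let $\za_w^\pm=\za(w,w^\pm)$. We let $g_w^\pm$ be the linear form on $\mathbb R^2$ with
\[g_w^\pm(w)=\log\zl_w,\qquad g_w^\pm(w^\pm)=\log\za_w^\pm.\]
\end{definition}
By \eqref{eq binet} we have $\za(w,u+w)=\zl_w\za(w,u)$. Hence $g_w^\pm(u)=\log\za(w,u)$ for every Farey neighbor $u$ of $w$ on the corresponding side. For $g_0=g_{e_0}^+$ and $g_1=g_{e_1}^-$, equation \eqref{eq alpha} yields
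\begin{equation}\label{eq g01}
\begin{aligned}
g_0(x,y)&=x\log\tfrac{3+\sqrt5}2+y\log\tfrac{3(1+\sqrt5)}{2\sqrt5},\\
g_1(x,y)&=x\log\tfrac{3(2+\sqrt2)}4+y\log\tfrac{2(2+\sqrt2)}3.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem corner}
Let $0<w<1$.
\begin{itemize}
\item[(a)] We have $2c_w=\log\za_w^++\log\za_w^--\log\zl_w$ and $g_w^+-g_w^-=2c_w[w,\cdot\,]$.
\item[(b)] The numbers $\log\zl_w$, $\log\za_w^+$ and $\log\za_w^-$ are linearly independent over $\mathbb Q$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $u=w^+$ in \eqref{eq binet}, so that $\za=\za_w^+$. We have $z_{w^-}=z_wz_{w^+}-z_{w^++w}$ and $z_{w^-+w}=z_wz_{w^-}-z_{w^+}$. Thus the recurrence continues backwards with $x_{-1-n}=z_{w^-+nw}$, and so $\za_w^-=\zl_w\za'$. The first formula in (a) now follows from \eqref{eq alpha}. The second is checked on the basis $w$, $w^+=w-w^-$.

The entries of a Markov triple are pairwise coprime, and $m_w$ divides $m_{w^-}^2+m_{w^+}^2$. Hence $m_w$ is divisible neither by $3$ nor by $4$. As $m_w>2$, it has a prime factor at least $5$. Let $\mathfrak p$ be a prime of $\mathbb Q(\zl_w)$ above this factor. By \eqref{eq alpha}, the sum $\za+\za'$ is a unit at $\mathfrak p$ and the product $\za\za'$ has positive valuation. So one of $\za,\za'$ has positive valuation at $\mathfrak p$ and the other is a unit. At the conjugate prime their roles are exchanged. Since $\zl_w>1$ is an algebraic unit, the numbers $\zl_w,\za,\za'$ are multiplicatively independent, which proves (b).
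\end{proof}

\subsection{The expansion}
The next result says that $\ell$ bends only at rational directions. It is essentially in \cite{Hines}, see also \cite{DLN}. We include a short proof.

\begin{prop}\label{prop series}
For $w\in\calp$ with $w>0$ we have $g_w^-=g_0+\sum_{0<v<w}2c_v[v,\cdot\,]$. Consequently,
\[\ell(X)=g_0(X)+\sum_{0<v<\bar X}2c_v[v,X]\qquad\text{for all }X\in\cals.\]
\end{prop}
\begin{proof}
Let $u,u'$ be Farey neighbors. By \eqref{eq alpha},
\[\za(u',u)=\frac12\Big(z_u+\sqrt{z_u^2-4-\frac{16}{z_{u'}^2-4}}\,\Big),\]
and therefore $\log\zl_u-\log\za(u',u)=O(z_u^{-2}z_{u'}^{-2})$. If $u<u'$, it follows that the values of $g_{u'}^--g_u^+$ at $u$ and at $u'$ are $O((\frac23)^{2|u|+2|u'|})$.

Let $R\ge|w|$ be an integer, and let $e_0=u_0<u_1<\cdots<u_n=w$ be the fractions of denominator at most $R$ in $[0,\bar w]$. Then $n\le R^2$, and consecutive terms are Farey neighbors with $|u_i|+|u_{i+1}|>R$. So the coefficients of $g_{u_{i+1}}^--g_{u_i}^+$ in the standard basis are $O(R(\frac23)^{2R})$. By Lemma \ref{lem corner}(a),
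\[g_w^--g_0=\sum_{i=1}^{n-1}2c_{u_i}[u_i,\cdot\,]+\sum_{i=0}^{n-1}\big(g_{u_{i+1}}^--g_{u_i}^+\big).\]
The last sum tends to $0$ as $R\to\infty$, which proves the first claim. The second follows because $\ell(nw)=g_w^-(nw)$ and $\ell(ne_0)=g_0(ne_0)$.
\end{proof}

\section{The turning ray}\label{sect ray}
Fix a critical slope $a=-\frac rs$, with $r,s$ coprime and positive, and let $d=(s,-r)$. Note that $2\le s<r<2s$, and that $s$ divides the width of every crossing pair. For $v\in\calp$ we have $-3s|v|\le[v,d]<0$. Hence the function
\[G(\xi)=g_0(d)+\sum_{0<v<\xi}2c_v[v,d]\qquad(0<\xi\le1)\]
is strictly decreasing and left continuous, and it jumps only at rational points. By \eqref{eq g01} and Proposition \ref{prop series}, the condition $\sigma_-<a<\sigma_+$ says that $G(0+)=g_0(d)>0$ and $G(1)=g_1(d)<0$.

\begin{definition}
We let $\tau=\tau(a)$ be the unique number in $(0,1)$ with $G(\tau)\ge0\ge G(\tau+)$.
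\end{definition}

We now choose a linear form $g$ with $g(d)=0$, so that $g$ is constant on every line of slope $a$. If $\tau$ is irrational, we take $g=g_0+\sum_{0<v<\tau}2c_v[v,\cdot\,]$. If $\tau=\frac kh$ is rational, we write $t=(h,k)\in\calp$. Then $G(\tau)=g_t^-(d)$ and $G(\tau+)=g_t^+(d)$. Both are nonzero by Lemma \ref{lem corner}(b), because $[t,d]\ne0$. We set
\begin{equation}\label{eq kappa}
\kappa=\frac{g_t^+(d)}{g_t^+(d)-g_t^-(d)}\in(0,1),\qquad g=(1-\kappa)\,g_t^++\kappa\,g_t^-.
\end{equation}
The number $\kappa$ is a quotient of two logarithms of algebraic numbers. It is irrational by Lemma \ref{lem corner}, hence transcendental by the Gelfond--Schneider theorem. Lemma \ref{lem corner}(a) also gives
\begin{equation}\label{eq weight}
g(X)+2c_t\zd(X)=\begin{cases}g_t^+(X)&\text{if }\bar X>\tau,\\ \ell(X)+c_t&\text{if }\bar X=\tau,\\ g_t^-(X)&\text{if }\bar X<\tau.\end{cases}
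\end{equation}

For $X\in\cals$, let
\[E(X)=\sum_{v\text{ strictly between }\tau\text{ and }\bar X}2c_v\,\big|[v,X]\big|.\]
By Proposition \ref{prop series}, we have
\begin{equation}\label{eq ell}
\ell(X)-g(X)=\begin{cases}E(X)&\text{if $\tau$ is irrational},\\ 2c_t\zd(X)+E(X)&\text{if $\tau$ is rational and }\bar X\ne\tau,\\ 0&\text{if }\bar X=\tau.\end{cases}
\end{equation}
Together with \eqref{eq eps} and \eqref{eq eps bound}, this proves the following lemma, on which all our comparisons are based.

\begin{lemma}\label{lem terms}
For $X\in\cals$ we have $\log(3m_X)=g(X)+\sum_vF_v(X)$, where $v$ runs over the fractions in the closed interval with endpoints $\tau$ and $\bar X$, and
\[F_v(X)=\begin{cases}\ze(X)&\text{if }\bar v=\bar X,\\ 2c_t\zd(X)&\text{if }\bar v=\tau\ne\bar X,\\ 2c_v\,|[v,X]|&\text{otherwise.}\end{cases}\]
All terms satisfy $0<F_v(X)\le2|X|\,|v|\,c_v$, and $F_v(X)\ge\frac13c_v$ if $\bar v\ne\tau$. \qed
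\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop ray}]
Let $X,X'\in\cals$ lie on a line of slope $a$, with $\bar X$ strictly between $\tau$ and $\bar X'$. We must show that $m_X<m_{X'}$. Let $v$ be a fraction that occurs in the sum for $X$. If $\bar v\ne\bar X$, then $X$ lies between $X'$ and the point where the line meets the ray of $v$, so $F_v(X)<F_v(X')$. If $\bar v=\bar X$, then $F_v(X)\le c_v<F_v(X')$. Since $g(X)=g(X')$, the claim follows from Lemma \ref{lem terms}.
\end{proof}

\begin{example}\label{ex half}
For $w=(2,1)$ we find $\zl_w=\frac12(15+\sqrt{221})$, $\za_w^-=\frac32+\frac{33}{2\sqrt{221}}$ and $\za_w^+=3+\frac{42}{\sqrt{221}}$. To six decimal places,
\[g_w^-(x,y)=0.959316\,x+0.784944\,y,\qquad g_w^+(x,y)=0.941378\,x+0.820820\,y.\]
Thus $\tau(a)=\frac12$ for every rational $a$ with $-1.222\le a\le-1.147$. This range is about three quarters of the critical interval.

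For $a=-\frac65$ we get $\kappa=0.7149\ldots$. If $A=(q,p)$ and $B=A+(5,-6)$ lie on opposite sides of the ray, and $\zb=2p-q$, then $\zd(A)=\kappa\zb$ and $\zd(B)=(1-\kappa)(17-\zb)$. So $\zd(A)<\zd(B)$ if and only if $\zb<17(1-\kappa)=4.84\ldots$. For $a=-\frac76$ we get $\kappa=0.2716\ldots$, and the threshold is $20(1-\kappa)=14.56\ldots$. The same criteria hold when one of the points is on the ray. Theorem \ref{main thm}(b) and Proposition \ref{prop ray} now give \eqref{eq example}. A lower bound on $q$ is needed, since $m_{9,7}=499\,393<514\,229=m_{14,1}$.
\end{example}

\begin{remark}
Suppose that $\tau$ is rational. On a given line, the weights above the ray form an arithmetic progression, and so do the weights below it. The two common differences have ratio $\kappa:(1-\kappa)$. In the range of Theorem \ref{main thm}(b), the two branches are therefore interleaved according to a Sturmian word. This is analogous to the interleaving of Fibonacci and Pell numbers found in \cite{BRS}.
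\end{remark}

\section{Proof of Theorem \ref{main thm}}\label{sect main}
We use the following special case of the theorem of Baker and W\"ustholz.

\begin{thm}[\cite{BW}]\label{thm BW}
Let $n\le3$, and let $\gamma_1,\ldots,\gamma_n>1$ lie in a real quadratic field. Let $H_j\ge1$ be an upper bound for $\log\gamma_j$ and for the absolute logarithmic height of $\gamma_j$. Let $b_1,\ldots,b_n$ be integers of absolute value at most $N$, where $N\ge3$. If $\Lambda=\sum b_j\log\gamma_j$ is nonzero, then
\[-\log|\Lambda|\le C\,H_1\cdots H_n\log N,\]
where $C$ is an effectively computable absolute constant.
\end{thm}

By \eqref{eq alpha} and Lemma \ref{lem sums}(a), each of $\zl_w$ and $\za_w^\pm$ is a root of a quadratic polynomial whose integer coefficients are at most $6^{3|w|}$ in absolute value. For these numbers we can therefore take $H_j\ll|w|$.

Our first lemma bounds the gaps in the Farey approximations to $\tau$.

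\begin{lemma}\label{lem gap}
Let $u<u'$ be Farey neighbors with $u<\tau<u'$, and let $M=\min(|u|,|u'|)$. Then
\begin{itemize}
\item[(a)] both $g_u^+(d)$ and $-g_{u'}^-(d)$ are positive and $O\big(s(\frac23)^{|u|+|u'|}\big)$;
\item[(b)] $|u|+|u'|\ll M^2\log(sM)$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $g_u^+(d)=G(\bar u+)$ and $g_{u'}^-(d)=G(\bar u')$. Since $G$ is strictly decreasing and changes sign at $\tau$, the first number is positive and the second is negative. Their difference is $\sum_{u<v<u'}2c_v|[v,d]|$. Every $v$ in this sum has $|v|\ge|u|+|u'|$, so (a) follows from Lemma \ref{lem sums}(b).

Suppose that $M=|u|$; the other case is symmetric. Write $d=iu+ju^+$. Then $|i|,|j|\le3sM$, and $g_u^+(d)=i\log\zl_u+j\log\za_u^+$. Theorem \ref{thm BW} gives $-\log g_u^+(d)\ll M^2\log(sM)$. Comparing this with (a) proves (b).
\end{proof}

Each of our conditions on $D$ forces $q$ to be large when $\eta$ is small, because $D\ge1$. So we may assume that $q$ exceeds any given absolute constant, and that $s\le D\le q$ and $q'\le2q$. The interval $J$ of a crossing pair has length
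\begin{equation}\label{eq length}
|J|=\frac{D\,(p+|a|q)}{qq'}\le\frac{3D}q.
\end{equation}

\begin{lemma}\label{lem dominant}
If $\eta$ is small enough, then the ancestor $w$ of a crossing pair with $D\le\eta q/(\log q)^6$ satisfies
\[\sum_{v\in J,\ v\ne w}|v|\,c_v\le q^{-3}c_w.\]
\end{lemma}
\begin{proof}
We have $|w|\le q$ and $0<w<1$. The parents of $w$ have smaller denominators, so they do not lie in $J$. Hence $J$, and with it $\tau$, lies strictly between $w^-$ and $w^+$. Let $M=\min(|w^-|,|w^+|)$. If $M\ge7\log q$, then $(\frac23)^{2M}\le q^{-5}$, and the claim follows from Lemma \ref{lem sums}(c).

Suppose that $M<7\log q$. Lemma \ref{lem gap}(b), applied to $w^-$ and $w^+$, gives $|w|\le C_1(\log q)^3$ with an absolute constant $C_1$. Thus $c_w\ge36^{-C_1(\log q)^3}$. On the other hand, every $v\ne w$ in $J$ has $|\bar v-\bar w|\ge1/(|v||w|)$. By \eqref{eq length},
\[|v|\ge\frac1{|w|\,|J|}\ge\frac{(\log q)^3}{3C_1\eta}.\]
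By Lemma \ref{lem sums}(b), the sum is $O\big((\frac23)^{(\log q)^3/(3C_1\eta)}\big)$. This is less than $q^{-3}c_w$ if $\eta$ is small enough.
\end{proof}

\subsection{Proof of Theorem \ref{main thm} (a)}
Let $w$ be the ancestor, and suppose that $w>\tau$. Then $w$ occurs in the sum of Lemma \ref{lem terms} for $A$, but not in the sum for $B$. By Lemmas \ref{lem terms} and \ref{lem dominant},
\[\log(3m_A)-g(A)\ge\tfrac13c_w>4q^{-2}c_w\ge\log(3m_B)-g(B).\]
Since $g(A)=g(B)$, we get $m_A>m_B$. If $w<\tau$, exchange the roles of $A$ and $B$. \qed

\subsection{Proof of Theorem \ref{main thm} (b)}
The hypothesis implies $h\le q$. Let $\Lambda=2c_t(\zd(A)-\zd(B))$. As $g(A)=g(B)$, this is the difference of the values of \eqref{eq weight} at $A$ and at $B$. Write $A$ in the basis $t,t^+$ and $B$ in the basis $t,t^-$, and use Lemma \ref{lem corner}(a) for $c_t$. We obtain
\[2\Lambda=n_0\log\zl_t+n_+\log\za_t^++n_-\log\za_t^-,\]
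with integers $n_0,n_+,n_-$ of size $O(q^2)$. If neither point is on the turning ray, then $n_+=2[t,A]\ne0$. Otherwise exactly one of them is on the ray, and $n_+$ is odd. In both cases $\Lambda\ne0$ by Lemma \ref{lem corner}(b). Theorem \ref{thm BW} yields an absolute constant $C_2$ such that
\begin{equation}\label{eq lower}
|\Lambda|\ge\exp(-C_2h^3\log q).
\end{equation}

Next we estimate the other terms in Lemma \ref{lem terms}. By \eqref{eq length}, every $v\ne t$ in $J$ satisfies
\[|v|\ge R,\qquad\text{where}\quad R=\frac q{3hD}\ge\frac{h^3\log q}{3\eta}.\]
These $v$ contribute $O(q(\frac23)^R)$ in total, by Lemma \ref{lem sums}(b). If one of the two points is $X=nt$, then $F_t(X)$ differs from $2c_t\zd(X)=c_t$ by $\log(1-\zl_t^{-2n})$. This is $O((\frac23)^{q})$, since $nh\ge q$. Therefore
\[\log(m_A/m_B)=\Lambda+O\big(q(\tfrac23)^{R}\big).\]
If $\eta$ is small enough, the error is smaller than the bound in \eqref{eq lower}. Hence $\log(m_A/m_B)$ has the sign of $\Lambda$. \qed

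\subsection{Proof of Theorem \ref{main thm} (c)}
In this subsection the implied constants may depend on $a$. Write $\zl=\zl_t$ and $\mu=|[t,d]|=rh+sk$. Let $\kappa_1<\kappa_2$ be the numbers $\kappa$ and $1-\kappa$ in increasing order; they are distinct because $\kappa$ is irrational. Let $u_1$ be the parent of $t$ on the side where $\zd=\kappa_1|[t,\cdot\,]|$, and let $u_2$ be the other parent. Fix $\theta$ with $\kappa_1/\kappa_2<\theta<1$.

Let $N$ be a large prime, and consider the line $rx+sy=N$. All its points in $\cals$ are primitive, since $\gcd(x,y)$ divides $N$ and $0<x<N$. The values of $[t,\cdot\,]$ at its lattice points fill a residue class modulo $\mu$. So we can choose lattice points $X_j=i_jt+\zb_ju_j$ on the line, for $j=1,2$, with
\[\zb_1=\frac{2\log\zl}{\mu\theta}\,\frac N{\log N}+O(1),\qquad 0<\kappa_2\zb_2-\kappa_1\zb_1\le\mu.\]
The equation of the line gives $i_j=N/\mu+O(N/\log N)$. Thus $X_1$ and $X_2$ form a crossing pair with $q\asymp N$ and $D\ll N/\log N$, and $0<\zd(X_2)-\zd(X_1)\le\mu$. Moreover,
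\[\zl^{-2i_1/\zb_1}=N^{-\theta+o(1)},\qquad\zl^{-2i_2/\zb_2}=N^{-\theta\kappa_2/\kappa_1+o(1)}.\]

Let $n=\lfloor i_1/\zb_1\rfloor+2$. The fraction $v=nt+u_1$ lies strictly between $\tau$ and $\bar X_1$, and $|[v,X_1]|=n\zb_1-i_1\ge\zb_1$. By \eqref{eq binet} we have $c_v\gg\zl^{-2n}$. Hence
\[E(X_1)\ge N^{1-\theta+o(1)}\longrightarrow\infty.\]

A fraction strictly between $\tau$ and $\bar X_2$ has the form $v=nt+lu_2$ with $l\ge1$ and $n>i_2/\zb_2$, and $|[v,X_2]|\le n\zb_2$. By \eqref{eq weight} and \eqref{eq ell}, we have $\ell(v)\ge n\log\zl+l\log\za(t,u_2)$. Since $\za(t,u_2)\ge\frac32$, this gives $c_v\ll\zl^{-2n}(\frac23)^{2l}$. Hence
\[E(X_2)\ll\zb_2\sum_{n>i_2/\zb_2}n\zl^{-2n}\le N^{1-\theta\kappa_2/\kappa_1+o(1)}\longrightarrow0.\]
Now \eqref{eq eps} and \eqref{eq ell} show that $\log(m_{X_1}/m_{X_2})=E(X_1)-E(X_2)+O(1)$. This is positive for large $N$, although $\zd(X_1)<\zd(X_2)$. \qed

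\section{Proof of Theorem \ref{thm ties}}\label{sect ties}
We first show that the turning ray usually has a very small denominator.

\begin{lemma}\label{lem count}
There is an absolute constant $C_0$ with the following property. For $S\ge2$, all but $O((\log S)^2)$ of the critical slopes $a=-\frac rs$ with $s\le S$ have a rational $\tau(a)$ of denominator at most $C_0\log s$.
\end{lemma}
\begin{proof}
It suffices to bound the number of exceptions with $\sqrt S<s\le S$, since we can then sum the bounds for $S,S^{1/2},S^{1/4},\ldots$. Let $R=\lfloor\frac12C_0\log S\rfloor$. For an exception $a$, the number $\tau(a)$ lies strictly between two consecutive fractions $u<u'$ of denominator at most $R$. By Lemma \ref{lem gap}(a), we have $g_u^+(1,a)=O((\frac23)^R)$.

The form $g_u^+$ does not depend on $a$. Proposition \ref{prop series} and Lemma \ref{lem corner}(a) give $g_u^+(0,1)\ge g_0(0,1)>\frac12$. So two exceptions with the same $u$ differ by $O((\frac23)^R)$. If $C_0$ is large, this is less than $S^{-2}$, and the two slopes coincide. There are at most $R^2$ choices for $u$.
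\end{proof}

\subsection{Proof of Theorem \ref{thm ties} (a) and (b)}
Only critical slopes have ties. Consider a tie with $D\le\eta q/(\log q)^6$. By Theorem \ref{main thm}(a), the number $\tau$ is rational. By Theorem \ref{main thm}(b), its denominator satisfies $h^4>(\log q)^5$. For a fixed slope this bounds $q$, and hence $q'$, which proves (a).

If $h\le C_0\log s$, then $s\le q$ gives $\log q<C_0^4$. This is impossible once $\eta$ is small enough. Hence (b) follows from Lemma \ref{lem count}. \qed

\subsection{Proof of Theorem \ref{thm ties} (c)}
The idea is to eliminate $\kappa$ between two ties. Let $(A_1,B_1)$ and $(A_2,B_2)$ be distinct ties of primitive points with the same slope, and suppose that $D_i\le\eta'q_i/(\log q_i)^{13}$ for $i=1,2$. Let $Q=\max(q_1,q_2)$. We derive a contradiction when $\eta'$ is small.

\smallskip
\emph{Step 1. The fractions next to $\tau$ have large denominators.}
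By Theorem \ref{main thm}(a), $\tau$ is rational and $t=(h,k)$ is the ancestor of both pairs. In particular $h\le Q$, and all four points lie strictly between the rays of $t^-$ and $t^+$. By Theorem \ref{main thm}(b),
\[h^4>(\eta/\eta')(\log Q)^{12}.\]
Let $u$ be the parent of $t$ with the smaller denominator. Since $h\ge3$, the other parent is $u+f$, where $f\in\calp$ is a Farey neighbor of $u$, and $t=2u+f$. Let $M=\min(|u|,|f|)$. Lemma \ref{lem gap}(b), applied to $u$ and $f$, gives $h\ll M^2\log Q$. Therefore
\begin{equation}\label{eq M large}
\min(|t^-|,|t^+|,|f|)=M\ge K\log Q,
\end{equation}
where we can make $K$ as large as we wish by decreasing $\eta'$.

\smallskip
\emph{Step 2. The two ties are divided by the ray in the same ratio.}
Since the points are primitive, we have $\ell(A_i)=\ell(B_i)$. The function $\ell-g$ vanishes on the turning ray and is positive elsewhere, so none of the four points is on the ray. Let $\zb_i=[t,A_i]$ and $\zb_i'=[B_i,t]$. These are positive integers with $\zb_i+\zb_i'=D_i(|a|h+k)\le3Q^2$. By \eqref{eq ell} and Lemma \ref{lem sums}(c),
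\[\kappa(\zb_i+\zb_i')-\zb_i'=\frac{E(B_i)-E(A_i)}{2c_t}=O\big(Q^2(\tfrac23)^{2M}\big).\]
For large $K$, both fractions $\zb_i'/(\zb_i+\zb_i')$ are thus at distance less than $1/(18Q^4)$ from $\kappa$. Their denominators are at most $3Q^2$, so they are equal. Hence $\zb_2\zb_1'=\zb_1\zb_2'$.

\smallskip
\emph{Step 3. Elimination of $\kappa$.}
Let
\[X_1=\zb_2A_1,\qquad Y_1=\zb_2B_1,\qquad X_2=\zb_1A_2,\qquad Y_2=\zb_1B_2.\]
Then $[t,X_1]=[t,X_2]$, and $[t,Y_1]=[t,Y_2]$ by Step 2. So $X_1-X_2$ and $Y_1-Y_2$ are integer multiples of $t$. Their difference is parallel to $d$, and therefore they are the same multiple $jt$. If $j=0$, the two ties coincide, because the points are primitive. After exchanging the ties if necessary, we may assume that $j>0$.

We have $\zd(X_1)=\zd(X_2)$ and $\zd(Y_1)=\zd(Y_2)$. Also $(\ell-g)(X_i)=(\ell-g)(Y_i)$ by homogeneity. Thus \eqref{eq ell} gives
\begin{equation}\label{eq eliminate}
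E(X_2)-E(X_1)=E(Y_2)-E(Y_1).
\end{equation}
For $\bar X>\tau$ we can write $E(X)=\sum_{v>\tau}2c_v\max([v,X],0)$. Since $[v,X_1]=[v,X_2]-j[t,v]$, the left side of \eqref{eq eliminate} equals
\[\sum_{\tau<v<\bar A_2}2c_vn_v,\qquad\text{where}\quad n_v=\min\big([v,X_2],\,j[t,v]\big).\]
Here $1\le n_v\le6Q^3|v|$.

Let $n_+$ be the least positive integer such that $v_+=t^++n_+t$ satisfies $v_+<\bar A_2$. The parents of $v_+$ are $t$ and $v_+-t$, and every $v$ in the sum lies strictly between them. The point $A_2$ either equals $v_+-t$ or also lies strictly between them, so $|v_+|\le|A_2|+h\le3Q$. By Lemma \ref{lem sums}(c),
\[2c_{v_+}\le E(X_2)-E(X_1)\ll Q^4c_{v_+}.\]
The same argument below the ray gives a fraction $v_-=t^-+n_-t$ with
\[2c_{v_-}\le E(Y_2)-E(Y_1)\ll Q^4c_{v_-}.\]
Now \eqref{eq eliminate} implies
\begin{equation}\label{eq close}
|\log z_{v_+}-\log z_{v_-}|\ll\log Q.
\end{equation}

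\smallskip
\emph{Step 4. The contradiction.}
By \eqref{eq binet} and \eqref{eq alpha},
\[\log z_{v_+}-\log z_{v_-}=\log z_{t^+}-\log z_{t^-}+(n_+-n_-)\log\zl_t+O(1).\]
By \eqref{eq growth}, we have
\[|\log z_{t^+}-\log z_{t^-}|=\log z_f+O(1),\qquad\log\zl_t=\log z_{t^+}+\log z_{t^-}+O(1).\]
So the left side of \eqref{eq close} is at least $\log z_f-O(1)$ if $n_+=n_-$, and at least $2\log z_u-O(1)$ otherwise. In both cases it is at least $M\log\frac32-O(1)$. For large $K$, this contradicts \eqref{eq M large} and \eqref{eq close}. \qed

\section{Proof of the anti-unimodality conjecture}\label{sect anti}
We now prove Corollary \ref{cor anti}. A line of slope $a=-\frac rs$ through a lattice point has an equation $rx+sy=N$ with $N\in\mathbb Z$. For large $N$, the number of its interior points on each side of the turning ray is of order $N$.

Let $A$ be the last point above the ray and $B$ the first point below it. By Proposition \ref{prop ray}, the sequence decreases strictly up to $A$ and increases strictly from $B$ on. If $A$ and $B$ are consecutive, then $m_A\ne m_B$ for large $N$ by Corollary \ref{cor vector}, and we are done.

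Otherwise $\tau$ is rational, and there is exactly one lattice point $X$ between $A$ and $B$, which lies on the ray. In this case
\[\zd(A)+\zd(B)=|[t,d]|>1=2\zd(X).\]
For large $N$, Theorem \ref{main thm}(b) shows that $m_X$ differs from $m_A$ and $m_B$ and is smaller than at least one of them. So the sequence again decreases strictly to its minimum and then increases strictly. This proves Conjecture \ref{conj anti}.

It remains to treat the subsequence of primitive points. Complete $rx+sy$ to a unimodular change of coordinates. The lattice points of the line become the points $(N,n)$ with $n\in\mathbb Z$, and the primitive ones are those with $\gcd(n,N)=1$. By inclusion and exclusion, $L$ consecutive integers include at least $L\varphi(N)/N-2^{\omega(N)}$ integers coprime to $N$, where $\omega(N)$ is the number of prime factors of $N$. This is positive for $L=\lceil\sqrt N\rceil$ and large $N$.

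Hence both branches contain many primitive points. Moreover, the last primitive point up to the minimum and the first one after it are at distance $O_a(\sqrt N)$. For large $N$, their Markov numbers differ by Theorem \ref{thm ties}(a). \qed

\section{A comment on the turning ray}\label{sect comment}
In the range $D\le\eta q/(\log q)^6$, Theorem \ref{main thm} leaves a pair undecided only if its ancestor is $\tau$ and $h^4>(\log q)^5$. Even then, if neither point lies on the ray, Lemmas \ref{lem terms} and \ref{lem dominant} give
\[\log(m_A/m_B)=2c_t\big(\zd(A)-\zd(B)+O(q^{-2})\big).\]
So the weights still decide the order unless they agree up to $O(q^{-2})$.

Lemma \ref{lem count} shows that very few slopes have a turning ray of large denominator, but we cannot show that there are none. The following statement would do so.

\begin{conjecture}
There is an absolute constant $C$ such that, for every critical slope $a=-\frac rs$, the number $\tau(a)$ is rational and has denominator at most $C\log s$.
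\end{conjecture}

By Theorem \ref{main thm}(b), this conjecture implies that the weights order all crossing pairs with $D\le\eta''q/(\log q)^5$, for some absolute constant $\eta''>0$. There would then be no ties at all in this range.

\end{document}
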